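\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\usepackage{enumitem}
\setenumerate[1]{label=(\roman*)}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Polynomial bounds for the fractional cubic Schr\"odinger equation on the circle, without Strichartz estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\refname}{Bibliography}
\maketitle

\begin{abstract}
We give a short proof of Thirouin's theorem on the equation
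\[ i\partial_t u=|D|^\alpha u+|u|^2u,\quad u(0,\cdot)=u_0, \]
on the circle: for $\alpha>\frac23$, $\alpha\neq1$, smooth solutions are global and their Sobolev norms grow at most polynomially. One modified energy covers both sides of $\alpha=1$, and we estimate it with one-variable calculus and Schur's test. No dispersive estimate, Bourgain space or fractional Leibniz rule is needed, and the growth exponents are smaller than the original ones.\par
\textbf{MSC 2020:} 35Q55, 35B45.\par
\textbf{Keywords:} Hamiltonian systems, fractional nonlinear Schr\"odinger equation, growth of Sobolev norms, modified energy.
\end{abstract}

\section{Introduction}

The conservation laws of a Hamiltonian partial differential equation usually control its solutions up to a fixed level of regularity. Above that level, Sobolev norms may grow as energy moves to small scales. Since the work of Bourgain \cite{Bou} and Staffilani \cite{Sta}, one expects dispersion to limit this growth to a power of time.

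A family of models with adjustable dispersion was proposed by Majda, McLaughlin and Tabak \cite{MMT}. It contains the equation
\begin{equation}\label{nls}
i\partial_t u=|D|^\alpha u+|u|^2u,\quad u(0,\cdot)=u_0,
\end{equation}
where $x\in\T=\R/2\pi\Z$ and $|D|^\alpha$ multiplies the $k$-th Fourier coefficient by $|k|^\alpha$. The mass $\|u\|_{L^2}^2$ and the Hamiltonian $\frac12\||D|^{\alpha/2}u\|_{L^2}^2+\frac14\|u\|_{L^4}^4$ are conserved, so trajectories are bounded in $H^{\alpha/2}$. For $\alpha=1$ there is no dispersion, and Chen \cite{Chen} has recently constructed solutions whose $H^s$-norms grow exponentially for $\frac12<s<\frac32$.

For $\alpha\in(\frac23,1)\cup(1,2)$, Thirouin \cite{Thi} proved global existence and polynomial bounds, using a modified energy in the spirit of Ozawa and Visciglia \cite{OV}. The hard case is $\alpha<1$, where $H^{\alpha/2}$ does not embed in $L^\infty$. There his proof needs a stationary phase bound, a Strichartz estimate, a trilinear estimate and a local theory in Bourgain spaces, and the Kenig--Ponce--Vega inequality. Polynomial bounds were later obtained for $1<\alpha\le2$ by Erdo\u{g}an, G\"urel and Tzirakis \cite{EGT}, and in higher dimensions by Wang \cite{Wang} and by Kapetanios, Rodrigo and Sohinger \cite{KRS}; these papers also use Bourgain spaces. We show that on the circle, estimates at fixed time are enough.

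\begin{thm}\label{main}
Let $\alpha>\frac23$, $\alpha\ne1$, and $u_0\in\mathcal C^\infty(\T)$. Then \eqref{nls} has a unique solution $u\in\mathcal C^\infty(\R,\mathcal C^\infty(\T))$, and for every real $s\ge\alpha$,
\begin{equation}\label{bound}
\|u(t)\|_{H^s}\le C'(1+C|t|)^A,\quad t\in\R,
\end{equation}
where $C'$ depends only on $\alpha$, $s$, $A$ and $\|u_0\|_{H^s}$.

When $\alpha>1$, this holds for every $A\ge\dfrac{2s-\alpha}{2\alpha}$, with $C=\|u_0\|_{H^{\alpha/2}}^{4+1/A}$.

When $\alpha<1$, it holds for every $A>\dfrac{2s-\alpha}{2(3\alpha-2)}$, with $C=1$.
\end{thm}

This contains the main theorem of \cite{Thi} (Theorem 3 of the arXiv version), constants included. That theorem concerns $s=\alpha+n$ with $n\in\mathbb N$, so that $2s-\alpha=2n+\alpha$. Its exponents are
\[ A=\frac{2n+\alpha}{\alpha-1}\quad(1<\alpha<2),\qquad
A=\frac{2n(23\alpha-2)}{(2\alpha-1)(3\alpha-2)}+\frac{10\alpha}{3\alpha-2}\ge\frac{2n+10\alpha}{3\alpha-2}\quad(\tfrac23<\alpha<1), \]
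with $C=C_{\alpha,n}\|u_0\|_{H^{\alpha/2}}^{4+1/A}$ in the first case. Both exponents are admissible in theorem \ref{main}.

We correct the $H^s$-norm by a quartic term whose symbol is divided by the resonance function $\Omega$. This is the method of higher modified energies of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}, applied to high Sobolev norms by Sohinger \cite{Soh}; see also \cite{CKO}. For $\alpha>1$ we claim little novelty: the symbol bound we need is essentially the lower bound on $\Omega$ of Demirbas, Erdo\u{g}an and Tzirakis \cite{DET}, combined with the double mean value theorem as in Forlano and Trenberth \cite{FT}.

For $\alpha<1$, that lower bound fails because of nontrivial four-wave resonances \cite{MMT}. Our observation is that it fails only for one pattern of signs of the frequencies, with an error controlled by the \emph{smallest} frequency. On this pattern $\Omega$ is monotone in two suitable variables, so the error can be summed by counting, as in the usual transversality proof of bilinear estimates. To our knowledge, the case $\alpha<1$ had not been treated without Strichartz estimates.

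In section \ref{sec-energy}, we deduce theorem \ref{main} from one inequality for sequences, which is proved in section \ref{sec-nl}. The appendix, which is not needed for theorem \ref{main}, applies the same computation to the half-wave equations of \cite{Thi}.

\section{The modified energy method}\label{sec-energy}

We identify $u=\sum u_ke^{ikx}$ with the sequence $(u_k)_{k\in\Z}$. With $\jb k:=1+|k|$, we use the norms $\|u\|_{\ell^1}:=\sum|u_k|$ and $\|u\|_\rho:=(\sum\jb k^{2\rho}|u_k|^2)^{1/2}\simeq\|u\|_{H^\rho}$. Constants implied by $\lesssim$ depend only on $\alpha$ and on the exponents involved. We may assume $u_0\neq0$, and $t\ge0$ since $\bar u(-t)$ is also a solution.

\subsection{Standard facts}

\begin{lemma}\label{basic}
Let $r>\frac12$ and $\rho\ge0$.
\begin{enumerate}
\item\label{tame} $\|u\|_{\ell^1}\lesssim\|u\|_r$ and $\||u|^2u\|_\rho\lesssim\|u\|_{\ell^1}^2\|u\|_\rho$.
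\item\label{local} For smooth $u_0$, equation \eqref{nls} has a unique maximal smooth solution. Its lifespan is infinite if $\|u(t)\|_r$ is bounded on bounded time intervals.
\item\label{cons} This solution satisfies $\|u(t)\|_{\alpha/2}\lesssim(1+\|u_0\|_{\alpha/2})\|u_0\|_{\alpha/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{tame} follows from the Cauchy--Schwarz inequality, from $\jb{k_1-k_2+k_3}^\rho\lesssim\sum\jb{k_j}^\rho$, and from $\ell^1*\ell^1*\ell^2\subset\ell^2$. For $\rho\ge r$, the space $H^\rho$ is an algebra on which $e^{-it|D|^\alpha}$ is unitary, so Picard iteration gives a unique solution, which continues as long as $\|u\|_\rho$ is bounded. By Duhamel's formula, \ref{tame} and Gronwall's lemma, $\|u(t)\|_\rho\le\|u_0\|_\rho\exp(c\int_0^t\|u\|_r^2)$. The lifespan is thus independent of $\rho$, and the equation gives smoothness in time. This proves \ref{local}. Part \ref{cons} follows from the two conservation laws and $H^{\alpha/2}\subset L^4$.
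\end{proof}

\subsection{The modified energy}

Fix $s\ge\alpha$ and set $\sigma:=s-\frac\alpha2$. On $\Gamma:=\{(k_1,k_2,k_3,k_4)\in\Z^4: k_1+k_3=k_2+k_4\}$, define
\[ \Omega:=|k_1|^\alpha-|k_2|^\alpha+|k_3|^\alpha-|k_4|^\alpha,\qquad
\Psi:=|k_1|^{2s}-|k_2|^{2s}+|k_3|^{2s}-|k_4|^{2s}, \]
and
\[ m:=\frac{\Psi}{\Omega+i\kappa},\qquad\text{where }\kappa:=0\text{ if }\alpha>1,\quad\kappa:=1\text{ if }\alpha<1. \]
Where the denominator vanishes, we put $m:=0$. The following proposition is proved in section \ref{sec-nl}.

\begin{prop}\label{key}
The identity $\Psi=(\Omega+i\kappa)m$ holds on all of $\Gamma$. Moreover, for $r>\frac12$ and any nonnegative sequence $v$,
\[ \Lambda(v):=\sum_\Gamma|m|\,v_{k_1}v_{k_2}v_{k_3}v_{k_4}\lesssim\|v\|_\sigma^2\|v\|_r^2+\|v\|_{s+r-\alpha}^2\|v\|_{\alpha/2}^2. \]
\end{prop}

Let $u$ be the maximal smooth solution, $f:=|u|^2u$ and $U:=u_{k_1}\overline{u_{k_2}}u_{k_3}\overline{u_{k_4}}$. Our energy is
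\[ \mathcal E:=J_0+J_1,\qquad J_0:=\sum_k(1+|k|^{2s})|u_k|^2\simeq\|u\|_s^2,\qquad J_1:=\frac12\re\sum_\Gamma mU. \]
Since $u$ is smooth and $m$ grows at most polynomially (lemma \ref{mvt}), we may differentiate term by term. From $\dot u_k=-i|k|^\alpha u_k-if_k$ and the conservation of mass, we get
\[ \dot J_0=2\im\sum_\Gamma|k_4|^{2s}U=-\frac12\im\sum_\Gamma\Psi U. \]
The second equality holds because $U$ is unchanged by $k_1\leftrightarrow k_3$ and by $k_2\leftrightarrow k_4$, and is conjugated by $(k_1,k_3)\leftrightarrow(k_2,k_4)$. Likewise $\dot U=-i\Omega U+V$, where $V$ is the sum of the four terms obtained from $U$ by replacing one $u_{k_j}$ with $-if_{k_j}$. Hence
\begin{equation}\label{dE}
\dot{\mathcal E}=\frac12\im\sum_\Gamma(m\Omega-\Psi)U+\frac12\re\sum_\Gamma mV.
\end{equation}
As $m\Omega-\Psi=-i\kappa m$, the first term equals $-\kappa J_1$.

\subsection{Proof of theorem \ref{main}}

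The assumption on $A$ allows us to choose $r$ with
\begin{equation}\label{r}
r>\tfrac12,\qquad r\ge\tfrac\alpha2,\qquad 3\alpha-4r\ge\sigma/A.
\end{equation}
Indeed, take $r=\frac\alpha2$ if $\alpha>1$, and $r$ close to $\frac12$ if $\alpha<1$. Since $r<\alpha\le s$, the indices $\sigma$, $r$ and $s+r-\alpha$ all lie in $[\frac\alpha2,s]$.

Let $T$ be smaller than the lifespan, and set
\[ K:=\sup_{[0,T]}\|u\|_{\alpha/2},\qquad Y:=\sup_{[0,T]}\|u\|_s,\qquad N:=(Y/K)^{1/\sigma}\ge1. \]
By H\"older's inequality, $\|u\|_\rho\le KN^{\rho-\alpha/2}$ on $[0,T]$ for all $\rho\in[\frac\alpha2,s]$. In particular $\|u\|_r^2\le\lambda:=K^2N^{2r-\alpha}$. By lemma \ref{basic}\,\ref{tame}, the sequence $v_k:=|u_k|+\lambda^{-1}|f_k|$ then satisfies $\|v\|_\rho\lesssim KN^{\rho-\alpha/2}$ for the same $\rho$. Proposition \ref{key} gives
\[ \Lambda(v)\lesssim K^4N^{2\sigma+2r-2\alpha}=K^2Y^2N^{2r-2\alpha}. \]
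Both $|U|$ and $|V|/(4\lambda)$ are at most $v_{k_1}v_{k_2}v_{k_3}v_{k_4}$. Therefore $|J_1|\le\Lambda(v)$ and, by \eqref{dE}, $|\dot{\mathcal E}|\lesssim(\kappa+\lambda)\Lambda(v)$. Integrating in time and using $N^{2r-\alpha}\ge1$, we obtain
\[ Y^2\lesssim\|u_0\|_s^2+\big(1+(\kappa+K^2)T\big)K^2Y^2N^{4r-3\alpha}. \]
By \eqref{r}, $N^{4r-3\alpha}\le(K/Y)^{1/A}$. Whichever of the two terms on the right is larger, it follows that
\[ Y\lesssim\|u_0\|_s+\Big(K^{2+1/A}\big(1+(\kappa+K^2)T\big)\Big)^A. \]
Finally, $K\lesssim(1+\|u_0\|_s)\|u_0\|_{\alpha/2}$ by lemma \ref{basic}\,\ref{cons}. This yields \eqref{bound} throughout the lifespan, with the stated $C$ (recall that $\kappa=0$ if $\alpha>1$). By lemma \ref{basic}\,\ref{local}, the solution is global. \qed

\begin{rem}
The threshold $\frac23$ comes from \eqref{r}, which requires $3\alpha>4r>2$. The argument says nothing about $\alpha\le\frac23$.
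\end{rem}

\section{The nonlinear estimate}\label{sec-nl}

We now prove proposition \ref{key}. Let $\mu_1\ge\mu_2\ge\mu_3\ge\mu_4$ be the numbers $\jb{k_j}$ in decreasing order. Each $k_j$ is a signed sum of the other three, so $\mu_1\le3\mu_2$.

Replacing $v_k$ by $v_k+v_{-k}$, we may assume that $v$ is even. Then $|\Omega|$, $|\Psi|$, $|m|$ and $v_{k_1}v_{k_2}v_{k_3}v_{k_4}$ are invariant under the three exchanges used above, and under a change of sign of all the $k_j$. It is thus enough to work on the set $\Gamma_0\subset\Gamma$ of quadruples of the form
\[ (k_1,k_2,k_3,k_4)=(c+a,\,c+b,\,c-a,\,c-b),\qquad c\ge0,\quad 0\le a\le b. \]
Let $\Gamma_*\subset\Gamma_0$ be the subset where $a<c<b$, that is, $k_4<0<k_3\le k_1\le k_2$.

\subsection{A mean value lemma}

\begin{lemma}\label{mvt}
On $\Gamma_0$, we have $|\Psi|\lesssim\mu_1^{2\sigma}\big(|\Omega|+\kappa\,\mu_4^\alpha\,\mathbf 1_{\Gamma_*}\big)$.
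\end{lemma}

\begin{proof}
Set $g_p(x):=|c+x|^p+|c-x|^p$, so that $\Omega=g_\alpha(a)-g_\alpha(b)$ and $\Psi=g_{2s}(a)-g_{2s}(b)$. For $x\in(a,b)$, $x\ne c$, put $\xi:=c+x$ and $\eta:=|c-x|$. Then $0<\eta\le\xi\le\mu_1$, and
\[ g_p'(x)=p(p-1)\int_\eta^\xi\zeta^{p-2}\,d\zeta\quad\text{if }x<c,\qquad
g_p'(x)=p(\xi^{p-1}+\eta^{p-1})\quad\text{if }x>c. \]
Since $2s=\alpha+2\sigma$ and $\alpha\neq1$, both formulas give $|g_{2s}'(x)|\lesssim\mu_1^{2\sigma}|g_\alpha'(x)|$. Hence
\[ |\Psi|\lesssim\mu_1^{2\sigma}\int_a^b|g_\alpha'|. \]
The same formulas show that $g_\alpha$ is monotone on $[a,b]$, so that the integral equals $|\Omega|$, unless $\alpha<1$ and $a<c<b$. In that case $g_\alpha$ decreases on $[a,c]$ and increases on $[c,b]$, and the integral equals $P+P'$, where
\begin{align*}
P&:=g_\alpha(a)-g_\alpha(c)=k_3^\alpha+k_1^\alpha-(k_1+k_3)^\alpha\le k_3^\alpha,\\
P'&:=g_\alpha(b)-g_\alpha(c)=|k_4|^\alpha+k_2^\alpha-(k_2-|k_4|)^\alpha\le2|k_4|^\alpha.
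\end{align*}
The last inequality is the subadditivity of $x\mapsto x^\alpha$. As $P-P'=\Omega$ and $\min(k_3,|k_4|)\le\mu_4$, we conclude that $P+P'=|\Omega|+2\min(P,P')\le|\Omega|+4\mu_4^\alpha$.
\end{proof}

In particular $\Psi=0$ wherever $\Omega+i\kappa=0$, which is the first claim of the proposition. We also get, on $\Gamma_0$,
\begin{equation}\label{symbol}
|m|\lesssim\mu_1^{2\sigma}+\kappa\,\mathbf 1_{\Gamma_*}\frac{\mu_1^{2\sigma}\mu_4^\alpha}{1+|\Omega|}.
\end{equation}

\subsection{The case $\alpha>1$}

For the first term in \eqref{symbol}, use $\mu_1^{2\sigma}\lesssim(\mu_1\mu_2)^\sigma$, fix the two smallest frequencies, and apply the Cauchy--Schwarz inequality in the remaining free variable. For any $\alpha$, this gives
\begin{equation}\label{young}
\sum_\Gamma\mu_1^{2\sigma}v_{k_1}v_{k_2}v_{k_3}v_{k_4}\lesssim\|v\|_\sigma^2\|v\|_{\ell^1}^2\lesssim\|v\|_\sigma^2\|v\|_r^2.
\end{equation}
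When $\alpha>1$ we have $\kappa=0$, and the proposition is proved.

\subsection{The case $\alpha<1$}

It remains to treat the second term in \eqref{symbol}. Let $\beta:=2r-\alpha>1-\alpha$. Since $2\sigma+\beta=2(s+r-\alpha)$,
\[ \mu_1^{2\sigma}\mu_4^\alpha\lesssim\mu_1^{-\beta}\,(\mu_1\mu_2)^{s+r-\alpha}(\mu_3\mu_4)^{\alpha/2}. \]
Split the sum according to which two frequencies are the largest. The next lemma, applied to two copies of $\jb k^{s+r-\alpha}v_k$ and two copies of $\jb k^{\alpha/2}v_k$, bounds each part by a constant times $\|v\|_{s+r-\alpha}^2\|v\|_{\alpha/2}^2$, and completes the proof of proposition \ref{key}.

\begin{lemma}\label{schur}
Let $0<\alpha<1$ and $\beta>1-\alpha$. For nonnegative sequences $w^1,\dots,w^4$,
\[ \sum_{\Gamma_*}\frac{\mu_1^{-\beta}}{1+|\Omega|}\,w^1_{k_1}w^2_{k_2}w^3_{k_3}w^4_{k_4}\lesssim\prod_{j=1}^4\|w^j\|_{\ell^2}. \]
\end{lemma}

\begin{proof}
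A point of $\Gamma_*$ can be written $(q-z,\,q+y,\,y,\,-z)$ with integers $1\le y,z<q$. Then $\mu_1\ge q$, and
\[ \Omega=F(y)-G(z),\qquad F(y):=y^\alpha-(q+y)^\alpha,\quad G(z):=z^\alpha-(q-z)^\alpha. \]
Fix $q$, and let $\delta:=\alpha(1-2^{\alpha-1})>0$. On $(0,q)$ we have $G'(z)\ge\alpha z^{\alpha-1}$ and, because $q+y\ge2y$, also $F'(y)\ge\delta y^{\alpha-1}$. So the values of $F$ at the integers $1,\dots,q-1$ are at least $\delta q^{\alpha-1}$ apart, and the same is true for $G$. Each row sum and each column sum of the matrix $\big((1+|F(y)-G(z)|)^{-1}\big)_{1\le y,z<q}$ is therefore at most
\[ 2\sum_{j=0}^{q}\frac1{1+j\delta q^{\alpha-1}}\lesssim q^{1-\alpha}(1+\log q)\lesssim q^\beta. \]
By Schur's test, the norm of this matrix on $\ell^2$ obeys the same bound. The sum in the statement is thus bounded by a constant times
\[ \sum_q\Big(\sum_y(w^2_{q+y}w^3_y)^2\Big)^{1/2}\Big(\sum_z(w^1_{q-z}w^4_{-z})^2\Big)^{1/2}, \]
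and the Cauchy--Schwarz inequality in $q$ concludes.
\end{proof}

\section*{Appendix}
\appendix

\section{The half-wave equations}

Theorems 1 and 2 of \cite{Thi} concern \eqref{nls} with $\alpha=1$, and the system
\begin{equation}\label{quad}
i\partial_tu=|D|u+w\bar u,\qquad i\partial_tw=|D|w+\tfrac12u^2.
\end{equation}
Both can be handled by the computation \eqref{dE}, with a different $m$.

\begin{prop}
Let $s\ge1$, and consider smooth initial data of $H^{1/2}$-norm $d$. The solution of \eqref{nls} with $\alpha=1$ satisfies $\|u(t)\|_s\le Ce^{B_s(1+d)^8t^2}$, and that of \eqref{quad} satisfies $\|u(t)\|_s+\|w(t)\|_s\le Ce^{B_s(1+d)^2|t|}$. Here $B_s$ depends only on $s$, and $C$ only on $s$ and the $H^s$-norm of the data.
\end{prop}

In \cite{Thi} these rates are stated with $d$ in place of $1+d$, which is equivalent for $d\ge1$. We do not recover that form as $d\to0$. It rests on the inequality $\|u(t)\|_{H^{1/2}}\lesssim d^2$, which fails at $t=0$ for small $d$.

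\begin{proof}
Take $\sigma=s-\frac12$ and $m:=\mu_1^{2\sigma}$. Then $m\Omega-\Psi=\sum_j\pm|k_j|(\mu_1^{2\sigma}-|k_j|^{2\sigma})$. The two smallest frequencies satisfy $|k_j|\le\mu_3$, and the two largest satisfy $0\le\mu_1-|k_j|\le3\mu_3$. Hence $|m\Omega-\Psi|\lesssim\mu_1^{2s-1}\mu_3$.

Let $X:=\|u\|_s$ and $L:=\|u\|_{\ell^1}$, and let $K\simeq(1+d)^2$, $K\ge1$, bound $\|u\|_{1/2}$. By the Cauchy--Schwarz inequality, $\sum_{\jb k\le\mu}\jb k|u_k|\lesssim\mu K$. Bounding the product of the two highest-frequency factors of $U$ by the sum of their squares, we deduce
\[ \sum_\Gamma|m\Omega-\Psi||U|\lesssim KLX^2. \]
Splitting $L$ at frequency $(e+X)^2$ gives the Brezis--Gallou\"et bound $L\lesssim K\sqrt{\log(e+X)}$, and H\"older's inequality gives $\|u\|_\sigma^2\le K^{1/\sigma}X^{2-1/\sigma}$. By the first inequality of \eqref{young} with $v_k=|u_k|+L^{-2}|f_k|$,
\[ |J_1|+\sum_\Gamma|mV|\lesssim(L^2+L^4)\|u\|_\sigma^2, \]
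so the left-hand side is at most $\frac12J_0+R$ for some $R=R(s,K)\ge e$. Then $Z:=\mathcal E+2R$ is comparable to $X^2+R$, and \eqref{dE} gives $\dot Z\lesssim K^2Z\sqrt{\log Z}$. Thus $\sqrt{\log Z}$ has derivative $\lesssim K^2$, which proves the first bound.

For \eqref{quad}, the quantities $\|u\|_{L^2}^2+2\|w\|_{L^2}^2$ and $\||D|^{1/2}u\|_{L^2}^2+\||D|^{1/2}w\|_{L^2}^2+\re\int u^2\bar w$ are conserved. Since $|\int u^2\bar w|\lesssim\|u\|_{1/2}\|u\|_{L^2}\|w\|_{L^2}$, we can again take $K\simeq(1+d)^2$. All sums now run over $k_3=k_1+k_2$, with $U:=u_{k_1}u_{k_2}\overline{w_{k_3}}$ and with the signs $(+,+,-)$ in $\Omega$ and $\Psi$. Let $J_0$ be the first conserved quantity plus $\||D|^su\|_{L^2}^2+\||D|^sw\|_{L^2}^2$, and let $J_1:=\re\sum mU$. Then $\dot J_0=-\im\sum\Psi U$, and \eqref{dE} holds without the factors $\frac12$. The estimates above apply to the pair $(u,w)$ with one low frequency fewer. They give $\sum|m\Omega-\Psi||U|\lesssim KX^2$ and $|J_1|+\sum|mV|\lesssim(L+L^2)\|(u,w)\|_\sigma^2$. Hence $\dot Z\lesssim KZ$, which proves the second bound.
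\end{proof}

\begin{thebibliography}{99}

\bibitem{Bou} J. Bourgain, On the growth in time of higher Sobolev norms of smooth solutions of Hamiltonian PDE, \emph{Internat. Math. Res. Notices} (1996), 277--304.

\bibitem{Chen} X. Chen, Infinite cascades for the defocusing cubic half-wave equation on the torus, arXiv:2609.24930.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Resonant decompositions and the $I$-method for the cubic nonlinear Schr\"odinger equation on $\R^2$, \emph{Discrete Contin. Dyn. Syst.} 21 (2008), 665--686.

\bibitem{CKO} J. Colliander, S. Kwon and T. Oh, A remark on normal forms and the ``upside-down'' $I$-method for periodic NLS: growth of higher Sobolev norms, arXiv:1010.2501.

\bibitem{DET} S. Demirbas, M. B. Erdo\u{g}an and N. Tzirakis, Existence and uniqueness theory for the fractional Schr\"odinger equation on the torus, arXiv:1312.5249.

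\bibitem{EGT} M. B. Erdo\u{g}an, T. B. G\"urel and N. Tzirakis, Smoothing for the fractional Schr\"odinger equation on the torus and the real line, arXiv:1703.00946.

\bibitem{FT} J. Forlano and W. J. Trenberth, On the transport of Gaussian measures under the one-dimensional fractional nonlinear Schr\"odinger equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 36 (2019), 1987--2025.

\bibitem{KRS} A. Kapetanios, J. L. Rodrigo and V. Sohinger, Bounds on the growth of high Sobolev norms of solutions to the fractional nonlinear Schr\"odinger equation on $\R^2$ and $\R^3$, arXiv:2606.14384.

\bibitem{MMT} A. J. Majda, D. W. McLaughlin and E. G. Tabak, A one-dimensional model for dispersive wave turbulence, \emph{J. Nonlinear Sci.} 7 (1997), 9--44.

\bibitem{OV} T. Ozawa and N. Visciglia, An improvement on the Br\'ezis--Gallou\"et technique for 2D NLS and 1D half-wave equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016), 1069--1079.

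\bibitem{Soh} V. Sohinger, Bounds on the growth of high Sobolev norms of solutions to nonlinear Schr\"odinger equations on $S^1$, \emph{Differential Integral Equations} 24 (2011), 653--718.

\bibitem{Sta} G. Staffilani, On the growth of high Sobolev norms of solutions for KdV and Schr\"odinger equations, \emph{Duke Math. J.} 86 (1997), 109--142.

\bibitem{Thi} J. Thirouin, On the growth of Sobolev norms of solutions of the fractional defocusing NLS equation on the circle, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017), 509--531. Statements are quoted from arXiv:1506.04181, \emph{On the growth of high Sobolev norms for certain one-dimensional Hamiltonian PDEs}.

\bibitem{Wang} J. Wang, Polynomial growth of Sobolev norms of solutions of the fractional NLS equation on $\T^d$, arXiv:2603.24906.

\end{thebibliography}

\end{document}
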